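# Optimal Message-Passing Algorithms for Quadratic Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian belief propagation (GaBP) and its reweighted variants minimize a positive definite quadratic function by exchanging messages along the edges of a graph. Much is known about when they converge, but little about how to choose the weights or whether other distributed methods could be faster. For every walk-summable matrix, we determine the exact best rate of convergence that a local algorithm can achieve uniformly over the graph covers of that matrix, and we prove that a reweighted min-sum algorithm attains it. The lower bound allows arbitrary nonlinear algorithms with unbounded messages and full knowledge of the cover. The rate and the weights come from a convex program over edge lengths, and the resulting algorithm can be quadratically faster than both GaBP and Chebyshev iteration. We also show that, with two loops added at each node, reweighted min-sum solves every positive definite system at the worst-case rate of the conjugate gradient method. Finally, we determine the optimal local rate for nonsymmetric block systems.

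## 1. Introduction

This paper concerns the speed of message passing for quadratic minimization. Given a symmetric positive definite matrix $\Gamma\in\mathbb R^{n\times n}$ and a vector $h$, the task is to compute the minimizer $x^*=\Gamma^{-1}h$ of $f(x)=\frac12x^T\Gamma x-h^Tx$. Node $i$ holds $h_i$, must estimate $x_i^*$, and can communicate with node $j$ when $\Gamma_{ij}\ne0$.

The min-sum algorithm for this problem is GaBP. It converges when $\Gamma$ is diagonally dominant (Weiss and Freeman, 2001) and, more generally, when $\Gamma$ is walk-summable (Malioutov et al., 2006). Bounds on its rate were given by Moallemi and Van Roy (2010) and Zhang and Fu (2019). Outside this class it can fail. Convergence can be restored by diagonal loading (Johnson et al., 2009) or by combining message passing on trees with damped Jacobi steps (Ding et al., 2025).

Ruozzi and Tatikonda (2013) proved that $\Gamma$ is walk-summable exactly when all of its graph covers are positive definite. They also studied the reweighted min-sum algorithm and found experimentally that its speed depends strongly on the weights. They asked for rates of convergence, and whether suitable weights make it converge on every positive definite matrix.

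The closest result to ours is due to Rebeschini and Tatikonda (2017). For the consensus problem, they showed that a tuned reweighting matches the accelerated rate of shift-register methods. Berthier et al. (2020) interpreted consensus message passing on regular graphs as a polynomial iteration. The standard lower bounds on communication rounds construct a hard instance for each condition number or spectral gap (Arjevani and Shamir, 2015; Scaman et al., 2017). These results do not identify the best possible rate for a given local structure.

Our main result, Theorem 7, identifies this rate and shows that reweighted min-sum attains it. Assign a length $\ell_{ij}$ to each edge, subject to the condition that the matrix with diagonal entries $\Gamma_{ii}$ and off-diagonal entries $-|\Gamma_{ij}|\cosh\ell_{ij}$ is positive semidefinite. Let $\theta$ be the largest achievable value of the minimum mean edge length of a closed non-backtracking walk. For walk-summable $\Gamma$ we prove the following.

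- No algorithm that uses $t$ rounds can guarantee a relative error below $e^{-\theta(t+1)}$ on all covers of $\Gamma$.
- Reweighted min-sum, sending one number along each directed edge per round, has relative error $O(e^{-\theta t})$ on all covers of $\Gamma$.

Two further results go beyond walk-summability. Theorem 9 gives explicit positive weights, on the graph with loops added, that solve any positive definite system of condition number $\kappa$ to relative error $\epsilon$ in $O(\sqrt\kappa\log(1/\epsilon))$ rounds. Theorem 11 determines the optimal rate for general block systems, including regularized least squares, and approaches it by stationary linear message passing.

Section 2 describes the algorithm. Section 3 develops the lower bound using graph covers. Section 4 proves the matching upper bound and the two further results, and Section 5 lists open problems. The proofs of Theorems 3 and 11 are in Appendices A and B.

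## 2. Preliminaries

We first fix notation and derive the closed form of the message updates. Unless stated otherwise, $\Gamma$ is symmetric with positive diagonal, and $\|\cdot\|$ is the Euclidean or operator norm.

Write $\Gamma=D+N$, where $D$ is the diagonal of $\Gamma$. Let $G=(V,E)$ be the graph of the nonzero entries of $N$. We assume that $G$ is connected and has an edge, and we denote the set of neighbors of $i$ by $\partial i$. Put $w_{ij}=|N_{ij}|$, $\sigma_{ij}=\operatorname{sign}N_{ij}$ and $W=(w_{ij})$. The matrix $\Gamma$ is **walk-summable** if $D^{-1}W$ has spectral radius less than one or, equivalently, if $D-W\succ0$.

### 2.1 The Reweighted Min-Sum Algorithm

The function $f$ is the sum of the potentials $\phi_i(x_i)=\frac12D_{ii}x_i^2-h_ix_i$ and $\psi_{ij}(x_i,x_j)=N_{ij}x_ix_j$. The algorithm has a weight $c_{ij}>0$ for each ordered pair of neighbors.

**Algorithm 1 (synchronous reweighted min-sum).** Choose initial messages $m^0$. For $t=0,1,\dots$, compute the following, ignoring additive constants:
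$$
\tau_i^t=\phi_i+\sum_{k\in\partial i}m^t_{k\to i},\qquad x_i^t=\arg\min\tau_i^t,
$$
$$
m^{t+1}_{i\to j}(x_j)=\min_{x_i}\Big[\psi_{ij}(x_i,x_j)+c_{ij}\tau_i^t(x_i)-m^t_{j\to i}(x_i)\Big].
$$

The choice $c\equiv1$ gives GaBP. When $c_{ij}=c_{ji}$, dividing each message by its weight gives Algorithm 1 of Ruozzi and Tatikonda (2013). We also allow $c_{ij}\neq c_{ji}$. Direction-dependent weights are used for discrete models by Kolmogorov (2015).

### 2.2 Quadratic Messages

Suppose that $m^t_{i\to j}(x)=\frac12a^t_{i\to j}x^2+b^t_{i\to j}x$, and define
$$
P_i^t=D_{ii}+\sum_{k\in\partial i}a^t_{k\to i},\qquad A^t_{ij}=c_{ij}P_i^t-a^t_{j\to i}.
$$
We call step $t$ **valid** if all these numbers are positive. In that case the minima exist, $x_i^t=(h_i-\sum_kb^t_{k\to i})/P_i^t$, and
$$
a^{t+1}_{i\to j}=-\frac{w_{ij}^2}{A^t_{ij}},\qquad
b^{t+1}_{i\to j}=\frac{N_{ij}}{A^t_{ij}}\big(c_{ij}P_i^tx_i^t+b^t_{j\to i}\big).\tag{1}
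$$

We measure the error in a message by
$$
\eta^t_{i\to j}=b^t_{i\to j}+a^t_{i\to j}x_j^*-N_{ij}x_i^*.
$$
Substituting $h=\Gamma x^*$ and (1) gives
$$
x_i^*-x_i^t=\frac1{P_i^t}\sum_{k\in\partial i}\eta^t_{k\to i},\qquad
\eta^{t+1}_{i\to j}=\frac{N_{ij}}{A^t_{ij}}\Big(\eta^t_{j\to i}-c_{ij}\sum_{k\in\partial i}\eta^t_{k\to i}\Big).\tag{2}
$$

## 3. Graph Covers and the Limits of Local Algorithms

A message-passing rule designed for $\Gamma$ runs unchanged on every cover of $\Gamma$. We therefore judge algorithms by their performance on all finite covers, with arbitrary right-hand sides. In this section we bound that performance.

### 3.1 Covers and Connections

**Definition 1.** A **connection** $Z$ of dimension $d$ assigns an invertible matrix $Z_{ij}\in\mathbb C^{d\times d}$ to each ordered pair of neighbors, with $Z_{ji}=Z_{ij}^{-1}$. Its **distortion** is
$$
\operatorname{dis}(Z)=\max_{(i,j)}\log\|Z_{ij}\|.
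$$
The matrix $\Gamma(Z)$ has diagonal blocks $\Gamma_{ii}\otimes I_d$ and off-diagonal blocks $\Gamma_{ij}\otimes Z_{ij}$. A **cover** of $\Gamma$ is a matrix $\Gamma(\Pi)$, where $\Pi$ is a connection consisting of permutation matrices.

This is the usual notion of a finite graph cover: copy $s$ of node $i$ is joined to copy $s'$ of node $j$ when $(\Pi_{ij})_{ss'}=1$.

**Definition 2.** A **$t$-round estimator** on a cover $\widetilde\Gamma$ is a measurable map $h\mapsto\hat x(h)$ such that each $\hat x_v$ depends only on the entries of $h$ within distance $t$ of $v$. Let $\varepsilon_t(\Gamma)$ be the infimum of all $\varepsilon$ for which every cover $\widetilde\Gamma$ has a $t$-round estimator satisfying
$$
\|\hat x(\widetilde\Gamma x)-x\|\le\varepsilon\|x\|\quad\text{for all }x.
$$

The estimator may be chosen separately for each cover. Thus nodes may have identifiers, know the entire covering matrix, and use unlimited computation and bandwidth. The iterate $x^t$ of Algorithm 1 is a $t$-round estimator whenever the weights and initial messages do not depend on $h$.

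Covers have distortion zero. The next theorem shows that a singular connection of small distortion forces every algorithm to be slow.

**Theorem 3.** If $\Gamma(Z)$ is singular, then $\varepsilon_t(\Gamma)\ge e^{-(t+1)\operatorname{dis}(Z)}$ for all $t\ge0$.

*Proof.* We replace the estimators by a single polynomial in the edge matrices, and then apply an inequality of Bernstein–Walsh type to that polynomial. The full argument is in Appendix A. ∎

### 3.2 The Exponent of a Walk-Summable Matrix

Assume in this subsection that $\Gamma$ is walk-summable and that $G$ contains a cycle. On a tree, GaBP is exact after finitely many steps.

A closed walk $i_0,i_1,\dots,i_m=i_0$ is non-backtracking if $i_{s-1}\ne i_{s+1}$ for every $s$ modulo $m$. For $\ell\in\mathbb R^E$, let $\mu(\ell)$ be the minimum of $\frac1m\sum_s\ell_{i_si_{s+1}}$ over all such walks. Let $M(\ell)$ be the matrix with diagonal $D$ and off-diagonal entries $-w_{ij}\cosh\ell_{ij}$.

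**Definition 4.** The **exponent** of $\Gamma$ is
$$
\theta=\theta(\Gamma)=\max\{\mu(\ell):M(\ell)\succeq0\}.\tag{3}
$$

To see that this is a convex program, consider the digraph whose vertices are the directed edges of $G$, with an arc from $j\to i$ to $i\to k$ whenever $k\neq j$. Its closed walks are the closed non-backtracking walks of $G$. Only its simple cycles matter in the definition of $\mu$, so $\mu$ is a minimum of finitely many linear functions.

The off-diagonal entries of $M(\ell)$ are nonpositive, so $M(\ell)\succeq0$ if and only if $u^TM(\ell)u\ge0$ for all $u\ge0$. Hence the feasible set is convex. It is compact because the $2\times2$ principal minors bound each $\cosh\ell_{ij}$. Finally, $M(0)\succ0$ implies $\theta>0$.

Leaves play no role in (3). If $k$ is a leaf attached to $i$, delete it and replace $\Gamma_{ii}$ by $\Gamma_{ii}-w_{ik}^2/\Gamma_{kk}$. The resulting matrix $\Gamma'$ is walk-summable, by taking a Schur complement in $D-W$. Likewise, $M(\ell)\succeq0$ is equivalent to
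$$
M'(\ell)\succeq \frac{w_{ik}^2\sinh^2\ell_{ik}}{\Gamma_{kk}}\,e_ie_i^T .
$$
No closed non-backtracking walk uses the edge $ik$, so we may take $\ell_{ik}=0$, and $\theta(\Gamma')=\theta(\Gamma)$. We call the graph left after repeated leaf removal the **core**.

Both the optimal algorithm and the lower bound come from the optimality conditions for (3).

**Lemma 5.** Suppose that $G$ has no leaves, and let $\ell$ be a maximizer in (3). There are a vector $u>0$ and real numbers $\lambda_{ij}$, indexed by ordered pairs of neighbors, such that the following hold with $J_{ij}=w_{ij}u_iu_j\sinh\ell_{ij}$.

1. $M(\ell)u=0$.
2. $\ell_{ij}=\theta+\lambda_{ij}+\lambda_{ji}>0$ on every edge.
3. $J_{ij}\le\sum_{k\in\partial i\setminus j}J_{ik}$ for all $i$ and all $j\in\partial i$.
4. At each node $i$, either all $\lambda_{ij}$ vanish, or there are $j^*\in\partial i$ and $s>0$ with
$$
\lambda_{ij^*}=-s,\qquad\lambda_{ik}=s\quad(k\ne j^*),\qquad J_{ij^*}=\sum_{k\in\partial i\setminus j^*}J_{ik}.
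$$

*Proof.* Let
$$
\mathcal K_i=\{\lambda_i\in\mathbb R^{\partial i}:\lambda_{ij}+\lambda_{ik}\ge0\text{ for all }j\ne k\}.
$$
We claim that $\mu(\ell')\ge\theta$ if and only if $\ell'_{ij}=\theta+\lambda_{ij}+\lambda_{ji}$ for some $\lambda\in\prod_i\mathcal K_i$.

Given such a $\lambda$, sum along a walk and group the two terms belonging to each visit to a node. This gives $\mu(\ell')\ge\theta$. Conversely, give the arc from $j\to i$ to $i\to k$ the cost $\frac12(\ell'_{ij}+\ell'_{ik})-\theta$. If $\mu(\ell')\geq\theta$, no cycle has negative cost. There are therefore shortest-path potentials $p$ with
$$
p_{i\to k}\le p_{j\to i}+\tfrac12(\ell'_{ij}+\ell'_{ik})-\theta\qquad(k\ne j).
$$
Set $\lambda_{ij}=\frac12(\ell'_{ij}-\theta+p_{j\to i}-p_{i\to j})$. Adding the last inequality to the one with $j$ and $k$ exchanged gives $\lambda_{ij}+\lambda_{ik}\ge0$. This proves the claim.

Let $g(\ell')$ be the smallest eigenvalue of $M(\ell')$. By the Perron–Frobenius theorem it is simple, with a positive unit eigenvector, so $g$ is differentiable. If $\mu(\ell')\ge\theta$, then $g(\ell')\le0$. Otherwise we could add a small constant to every length and improve on (3). Hence $g(\ell)=0$, which gives part 1.

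Represent $\ell$ by $\lambda$ as in the claim. Then $\lambda$ maximizes $g$ over $\prod_i\mathcal K_i$, and $\partial g/\partial\lambda_{ij}=-2J_{ij}$. Because $\mathcal K_i$ is a convex cone,
$$
\sum_jJ_{ij}\lambda'_j\ge0\quad\text{for all }\lambda'\in\mathcal K_i,\qquad\sum_jJ_{ij}\lambda_{ij}=0.\tag{4}
$$
Taking $\lambda'$ to be a coordinate vector gives $J\ge0$, and so $\ell\ge0$. Taking $\lambda'$ equal to $-1$ at $j$ and $1$ elsewhere gives part 3.

Suppose that some length is zero. Among ordered pairs with $\ell_{ij}=0$, choose one with the smallest $\lambda_{ij}$. Since $\lambda_{ij}+\lambda_{ji}=-\theta$, we have $\lambda_{ij}<0$. Thus $\lambda_{ik}\ge-\lambda_{ij}>0$ for every $k\ne j$, and (4) forces $\ell_{ik}=0$ for these $k$. At least one such $k$ exists, and it satisfies $\lambda_{ki}=-\theta-\lambda_{ik}<\lambda_{ij}$. This contradiction proves part 2.

Now $J>0$. If $\lambda_i\ne0$, then (4) implies that some $\lambda_{ij^*}=-s$ is negative. The other entries of $\lambda_i$ are at least $s$, so
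$$
0=\sum_kJ_{ik}\lambda_{ik}\ge s\Big(\sum_{k\ne j^*}J_{ik}-J_{ij^*}\Big)\ge0.
$$
Equality throughout gives part 4. ∎

Part 3 says that $J$ lies in the fundamental cone of the cycle code of $G$, which also arises in graph-cover decoding (Vontobel and Koetter, 2005). We use it as a polygon inequality.

**Lemma 6.** There is a real connection $Z$ of dimension three with $\operatorname{dis}(Z)=\theta$ such that $\Gamma(Z)$ is singular.

*Proof.* First suppose that $G$ has no leaves. Fix a unit vector $e_0\in\mathbb R^3$. For $v\perp e_0$, define the Lorentz boost $B(v)=\exp(e_0v^T+ve_0^T)$. If $\|v\|=1$, then
$$
B(sv)e_0=(\cosh s)e_0+(\sinh s)v,\qquad\|B(sv)\|=e^{|s|},\qquad B(sv)B(s'v)=B((s+s')v).
$$
Also, $OB(v)=B(Ov)O$ for every rotation $O$ that fixes $e_0$.

By part 3 of Lemma 5, the numbers $J_{ij}$ at node $i$ are the side lengths of a closed, possibly degenerate, planar polygon. So there are unit vectors $v_{ij}\perp e_0$ with
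$$
\sum_{j\in\partial i}J_{ij}v_{ij}=0.
$$
In the second case of part 4, equality in the triangle inequality gives $v_{ik}=-v_{ij^*}$ for all $k\ne j^*$. In both cases, therefore, $g_i=B(\lambda_{ij}v_{ij})$ does not depend on $j$.

Let $O_{ij}$ be the rotation about $e_0$ that takes $v_{ji}$ to $-v_{ij}$, so that $O_{ji}=O_{ij}^{-1}$. Define
$$
Z_{ij}=-\sigma_{ij}B(\theta v_{ij})O_{ij},\qquad x_i=u_ig_i^{-1}e_0.
$$
The identities above give $Z_{ji}=Z_{ij}^{-1}$ and $\|Z_{ij}\|=e^\theta$. With part 2, they also give
$$
g_iZ_{ij}g_j^{-1}=-\sigma_{ij}B(\ell_{ij}v_{ij})O_{ij}.
$$
Consequently,
$$
g_i\,(\Gamma(Z)x)_i=\Big(\Gamma_{ii}u_i-\sum_jw_{ij}u_j\cosh\ell_{ij}\Big)e_0-\frac1{u_i}\sum_jJ_{ij}v_{ij}=0.
$$

For a general graph, carry out this construction on the core and restore the leaves one at a time. For a leaf $k$ attached to $i$, put $Z_{ik}=I$ and $x_k=-\Gamma_{ki}x_i/\Gamma_{kk}$. This extends the null vector. ∎

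## 4. Convergence Rates of Reweighted Message-Passing Algorithms

We now show that Algorithm 1 meets the lower bound. We then turn to matrices that are not walk-summable.

### 4.1 Walk-Summable Matrices

**Theorem 7.** Let $\Gamma$ be walk-summable, suppose that $G$ contains a cycle, and let $\theta$ be given by (3).

1. For every $t\ge0$, $\varepsilon_t(\Gamma)\ge e^{-\theta(t+1)}$.
2. There are weights $c_{ij}\in(0,1]$, initial messages $\frac12a_{i\to j}x_j^2$, and a constant $C$, all depending only on $\Gamma$, with the following property. On every cover of $\Gamma$ and for every right-hand side, all steps of Algorithm 1 are valid, the quadratic coefficients stay constant, and
$$
\|x^t-x^*\|\le Ce^{-\theta t}\|x^*\|\qquad(t\ge0).
$$

*Proof.* Part 1 follows from Theorem 3 and Lemma 6.

For part 2, first suppose that $G$ has no leaves. In the notation of Lemma 5, set
$$
c_{ij}=\frac{2J_{ij}}{\sum_{k\in\partial i}J_{ik}},\qquad a_{i\to j}=-w_{ij}e^{-\ell_{ij}}\frac{u_i}{u_j}.\tag{5}
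$$
The weights at each node sum to two, and they lie in $(0,1]$ by parts 2 and 3 of the lemma. We lift all these quantities to the cover. Every identity below concerns a single node and its edges, so it holds on the cover as well.

By part 1 of the lemma,
$$
P_i=\sum_kw_{ik}\frac{u_k}{u_i}\big(\cosh\ell_{ik}-e^{-\ell_{ik}}\big)=\frac1{u_i^2}\sum_kJ_{ik}>0,
$$
and hence
$$
A_{ij}=w_{ij}\frac{u_j}{u_i}\big(2\sinh\ell_{ij}+e^{-\ell_{ij}}\big)=w_{ij}e^{\ell_{ij}}\frac{u_j}{u_i}>0.
$$
By (1), the quadratic coefficients do not change, and every step is valid.

Rescale the errors by setting
$$
z^t_{k\to i}=e^{\lambda_{ik}}\frac{u_i}{\sqrt{J_{ik}}}\,\eta^t_{k\to i}.
$$
At node $i$, let $z_i^t=(z^t_{k\to i})_{k\in\partial i}$, and define
$$
p=(\sqrt{c_{ik}})_{k\in\partial i},\qquad S_i=pp^T-I,\qquad\Lambda_i=\operatorname{diag}(e^{-\lambda_{ik}})_{k\in\partial i}.
$$
Since $\ell_{ij}=\theta+\lambda_{ij}+\lambda_{ji}$, the recursion (2) becomes
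$$
z^{t+1}_{i\to j}=-\sigma_{ij}e^{-\theta}\,(\Lambda_iS_i\Lambda_iz_i^t)_j.\tag{6}
$$

We claim that $\|\Lambda_iS_i\Lambda_i\|=1$. Because $\|p\|^2=2$, the matrix $S_i$ is orthogonal. This settles the case $\lambda_i=0$.

In the other case of Lemma 5, $c_{ij^*}=1$. Then $p=e_{j^*}+p'$, where $p'$ is a unit vector orthogonal to $e_{j^*}$. The matrix $S_i$ exchanges $e_{j^*}$ and $p'$, and it acts as $-I$ on their orthogonal complement. The matrix $\Lambda_i$ multiplies $e_{j^*}$ by $e^s$ and every vector orthogonal to $e_{j^*}$ by $e^{-s}$. Thus $\Lambda_iS_i\Lambda_i$ exchanges $e_{j^*}$ and $p'$ and acts as $-e^{-2s}I$ on their complement. The claim follows.

Every directed edge has one head and one tail. Squaring (6) and summing over the cover therefore gives
$$
\|z^{t+1}\|\le e^{-\theta}\|z^t\|.
$$
The linear maps from $x^*$ to $z^0$ and from $z^t$ to $x^t-x^*$ are local, with coefficients determined by $\Gamma$. Their norms are bounded independently of the cover, which proves part 2 in this case.

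For a general graph, use (5) on the core and restore the leaves one at a time. For a leaf $k$ attached to $i$, set
$$
c_{ik}=c_{ki}=1,\qquad a_{k\to i}=-\frac{w_{ik}^2}{\Gamma_{kk}},\qquad a_{i\to k}=-\frac{w_{ik}^2}{P_i+w_{ik}^2/\Gamma_{kk}}.
$$
This leaves $P_i$ unchanged and gives $A_{ki}=\Gamma_{kk}$, $A_{ik}=P_i+w_{ik}^2/\Gamma_{kk}$ and $P_k>0$. So the quadratic coefficients again form a valid fixed point.

When $c_{ij}=1$, the error $\eta^{t+1}_{i\to j}$ does not depend on $\eta^t_{j\to i}$. Hence the errors on edges pointing toward the core vanish after $n$ steps. From then on, the errors in the core obey (6). For $t\ge2n$, each error on an edge pointing away from the core is a fixed linear combination of nearby core errors from the preceding $n$ steps. The stated bound follows with a larger $C$. ∎

In particular, $\varepsilon_t(\Gamma)=\Theta(e^{-\theta t})$. Only the coefficients $b^t_{i\to j}$ change, so each message is a single real number.

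### 4.2 Arbitrary Positive Definite Matrices

A positive definite matrix that is not walk-summable has a cover that is not positive definite. For such matrices we seek a bound in terms of the spectrum of $\Gamma$ itself.

In this subsection we allow **loops**. A loop at $i$ has a nonzero coupling and carries one message from $i$ to $i$, which serves as its own reverse. We now let $D$ be any positive diagonal matrix, and we require the couplings of the loops at $i$ to add up to $\Gamma_{ii}-D_{ii}$. Thus $\Gamma=D+N$ as before. Sums over $\partial i$ have one term for each loop, and in that term $N_{ij}$ denotes the coupling of the loop. Algorithm 1 and equations (1) and (2) are unchanged.

The next lemma reduces the messages to a recursion on the nodes, a device used for consensus by Rebeschini and Tatikonda (2017). Write $\|x\|_D^2=x^TDx$.

**Lemma 8.** Suppose that $u>0$ satisfies $\sum_{j\in\partial i}w_{ij}u_j=\varrho D_{ii}u_i$ for all $i$. Suppose that $R=I-D^{-1}\Gamma$ has spectral radius at most $r$, where $0<r<1$ and $r\le\varrho$. Let $\chi\ge2$ solve $2\varrho\sqrt{\chi-1}=\chi r$, and put
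$$
c_{ij}=\frac{\chi w_{ij}u_j}{\varrho D_{ii}u_i}.
$$
Then every step of Algorithm 1, started from zero messages, is valid. With $\beta=\operatorname{arccosh}(1/r)$,
$$
\|x^t-x^*\|_D\le\frac{(t+1)\beta}{\sinh((t+1)\beta)}\,\|x^*\|_D.
$$

*Proof.* Define $\alpha_0=0$ and $\alpha_{t+1}=(\chi/\varrho-(\chi-1)\alpha_t)^{-1}$. We have $\chi/\varrho=2\sqrt{\chi-1}/r$ and $2/r-r\ge1/r$. Induction therefore gives $0<\alpha_t\le r/\sqrt{\chi-1}$ for $t\ge1$. In particular,
$$
\varrho\alpha_t\le\frac{\chi r^2}{2(\chi-1)}<1.
$$
A second induction, using (1), gives
$$
a^t_{i\to j}=-\alpha_tw_{ij}\frac{u_i}{u_j},\qquad P_i^t=(1-\varrho\alpha_t)D_{ii},\qquad A^t_{ij}=\frac{w_{ij}u_j}{\alpha_{t+1}u_i}.
$$
So every step is valid.

Define
$$
s_i^t=\frac1{D_{ii}}\sum_{j\in\partial i}\eta^t_{j\to i},\qquad q_i^t=\frac1{D_{ii}}\sum_{j\in\partial i}\sigma_{ij}\frac{u_j}{u_i}\eta^t_{i\to j}.
$$
Then $s^0=Rx^*$ and $q^0=-\varrho x^*$. Summing (2) gives
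$$
s^{t+1}=\alpha_{t+1}\Big(q^t+\frac\chi\varrho Rs^t\Big),\qquad q^{t+1}=-(\chi-1)\alpha_{t+1}s^t.\tag{7}
$$

Let $\gamma=\chi/(2\chi-2)\in(\frac12,1]$. Define polynomials by $Q_0=\gamma$, $Q_1(y)=y$ and $Q_{m+1}=2yQ_m-Q_{m-1}$. With $\nu_t=r(\chi-1)^{t/2}\alpha_1\cdots\alpha_t$, the solution of (7) is
$$
s^t=\nu_tQ_{t+1}(R/r)x^*,\qquad q^t=-\sqrt{\chi-1}\,\nu_tQ_t(R/r)x^*.
$$
The scalar pair $(1-\varrho\alpha_t,\ \alpha_t-\varrho)$ solves (7) with $R$ and $x^*$ replaced by $1$. Hence $1-\varrho\alpha_t=\nu_tQ_{t+1}(1/r)$, and (2) yields
$$
x^*-x^t=\frac{Q_{t+1}(R/r)}{Q_{t+1}(1/r)}\,x^*.\tag{8}
$$

In terms of Chebyshev polynomials, $Q_m(y)=\gamma T_m(y)+(1-\gamma)yU_{m-1}(y)$. Thus $|Q_m|\le\gamma+(1-\gamma)m$ on $[-1,1]$, while
$$
Q_m(1/r)=\gamma\cosh m\beta+(1-\gamma)\frac{\sinh m\beta}{\tanh\beta}\ \ge\ \big(\gamma+(1-\gamma)m\big)\frac{\sinh m\beta}{m\beta}.
$$
Since $R$ is self-adjoint for the inner product defined by $D$, the bound follows. ∎

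No loops are needed if both $\Gamma$ and $2\operatorname{diag}(\Gamma)-\Gamma$ are positive definite. In that case we take $D=\operatorname{diag}(\Gamma)$, let $u$ be the Perron vector of $D^{-1}W$, and let $r$ be the spectral radius of $R$. This includes every positive definite matrix on a bipartite graph. With loops, no restriction remains.

**Theorem 9.** Let $\Gamma$ be symmetric with eigenvalues in $[L_0,L_1]$, where $0<L_0<L_1$. Put $\kappa=L_1/L_0$ and $e^{-\beta}=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. After adding two loops at each node, there are explicit positive symmetric weights for which Algorithm 1, started from zero messages, has only valid steps and satisfies
$$
\|x^t-x^*\|\le\frac{(t+1)\beta}{\sinh((t+1)\beta)}\,\|x^*\|.
$$

*Proof.* Let $d=(L_0+L_1)/2$, $D=dI$ and $r=(L_1-L_0)/(L_1+L_0)$. Then $\cosh\beta=1/r$, and $I-\Gamma/d$ has spectral radius at most $r$.

Choose $\varrho\ge r$ so large that
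$$
g_i:=\varrho d-\sum_{j\ne i}|\Gamma_{ij}|>|\Gamma_{ii}-d|\quad\text{for all }i.
$$
Give the two loops at $i$ the couplings $\frac12(\Gamma_{ii}-d\pm g_i)$. These add up to $\Gamma_{ii}-d$, and their absolute values add up to $g_i$. Lemma 8 now applies with $u\equiv1$ and $c_{ij}=\chi w_{ij}/(\varrho d)$. ∎

Apart from its own row of $\Gamma$, each node needs only the three numbers $L_0$, $L_1$ and $\varrho$.

### 4.3 Comparison with GaBP and Chebyshev Iteration

We return to graphs without loops. Let $\Gamma$ be walk-summable, and let $\varrho<1$ and $u$ be the Perron eigenvalue and eigenvector of $D^{-1}W$. Taking $r=\varrho$ in Lemma 8 gives $\chi=2$ and $Q_m=T_m$. By (8), Algorithm 1 is then exactly the Chebyshev semi-iterative method of Golub and Varga (1961). We can say precisely when that method is optimal.

**Corollary 10.** Suppose that $G$ has no leaves. Then $\theta\ge\operatorname{arccosh}(1/\varrho)$, with equality if and only if
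$$
w_{ij}u_j\le\sum_{k\in\partial i\setminus j}w_{ik}u_k\quad\text{for all }i\text{ and }j\in\partial i.\tag{9}
$$

*Proof.* The constant lengths $\ell\equiv\beta=\operatorname{arccosh}(1/\varrho)$ are feasible in (3), and $M(\ell)u=0$. If they are optimal, then part 3 of Lemma 5 gives (9).

Conversely, under (9) the conclusions of Lemma 5 hold with $\lambda=0$ and with $\beta$ in place of $\theta$. The proof of Lemma 6 uses only those conclusions, so it gives a singular connection of distortion $\beta$. Theorem 3 and part 2 of Theorem 7 then force $\theta\le\beta$. ∎

For example, suppose that $G$ is $k$-regular with $k\geq2$, the diagonal is constant, and all couplings have the same absolute value. Then the uniform weights $c_{ij}=2/k$ with zero initial messages attain the optimal exponent.

Corollary 10 also shows that the exponent in Theorem 9 cannot be improved by any local algorithm. In the notation of that proof, take a cycle with diagonal $d$ and couplings $rd/2$. All of its covers have spectrum in $[L_0,L_1]$, and its exponent is $\beta$.

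When (9) fails, the gain can be large. Let $G=K_4$ and $0<\delta\le1$. Give the edges of a 4-cycle weight $1$ and the two diagonals weight $1/\delta$. Let $\Gamma$ be the weighted Laplacian plus $\delta I$.

- **Optimal reweighting.** Give the diagonals length zero and the other edges length $\operatorname{arccosh}(1+\delta/2)$. Then $M(\ell)$ is a Laplacian, so $\ell$ is feasible. A non-backtracking walk never uses two diagonals in a row. Hence $\theta\ge\frac12\operatorname{arccosh}(1+\delta/2)=\Omega(\sqrt\delta)$.

- **Chebyshev iteration.** Here $1-\varrho=\delta/(2+\delta^{-1}+\delta)$, so the exponent $\operatorname{arccosh}(1/\varrho)$ is $O(\delta)$.

- **GaBP from zero messages.** Take $x^*\equiv1$, and put $p_{i\to j}=a_{i\to j}+w_{ij}$ and $S=\delta+\sum_{k\ne j}p^t_{k\to i}$. Equations (1) and (2) read
$$
p^{t+1}_{i\to j}=\frac{w_{ij}S}{w_{ij}+S},\qquad\eta^{t+1}_{i\to j}=\frac{w_{ij}}{w_{ij}+S}\sum_{k\ne j}\eta^t_{k\to i},
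$$
with $\eta^0=p^0=w$. By induction, $p^t\ge\frac12$ and $\eta^t\ge(1+\delta)^{-t}p^t$. Thus $x_i^*-x_i^t\ge(1+\delta)^{-t-1}$, and the exponent is at most $\delta$.

Asymptotically, the optimal algorithm gains a digit of accuracy every $O(\delta^{-1/2})$ rounds. The other two methods need $\Omega(\delta^{-1})$ rounds per digit.

### 4.4 General Linear Systems

Now let $\Gamma$ be a real block matrix, not necessarily symmetric, with blocks $\Gamma_{ij}\in\mathbb R^{n_i\times n_j}$ and invertible diagonal blocks. Nodes $i$ and $j$ are adjacent if $\Gamma_{ij}$ or $\Gamma_{ji}$ is nonzero. Definitions 1 and 2 apply as written, and Appendix A proves Theorem 3 in this generality. Define
$$
\theta^*(\Gamma)=\inf\{\operatorname{dis}(Z):\Gamma(Z)\text{ is singular}\}\in[0,\infty].
$$

**Theorem 11.** We have $\lim_{t\to\infty}\varepsilon_t(\Gamma)^{1/t}=e^{-\theta^*}$. For $\beta>0$, the inequality $\beta<\theta^*$ is equivalent to the feasibility of the semidefinite system (10) in Appendix B. In that case, a stationary linear message-passing algorithm satisfies
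$$
\|x^t-x^*\|\le C_\beta e^{-\beta t}\|x^*\|
$$
on every cover, with $C_\beta$ independent of the cover. It sends a total of $n_i+n_j$ real numbers across each edge $ij$ per round.

*Proof.* By semidefinite duality, either there is a singular connection of distortion at most $\beta$, or there are quadratic forms on the edges that define a contracting message update. The details are in Appendix B. ∎

For the matrices of Theorem 7, it follows that $\theta^*=\theta$. In general, $\theta^*>0$ whenever the covers have uniformly bounded inverses, because gradient descent on $\|\widetilde\Gamma x-h\|^2$ then converges geometrically and uniformly over covers.

This includes every regularized least-squares problem on its factor graph. For $\delta>0$, minimizing $\|Fx-y\|^2+\delta\|x\|^2$ amounts to solving
$$
\begin{pmatrix}\delta I&F^T\\-F&I\end{pmatrix}\begin{pmatrix}x\\z\end{pmatrix}=\begin{pmatrix}0\\-y\end{pmatrix}.
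$$
Every cover of this matrix has symmetric part at least $\min(\delta,1)I$. So $\theta^*>0$, whether or not $F^TF+\delta I$ is walk-summable.

## 5. Conclusions and Future Research

Graph covers determine an exact limit on the speed of local algorithms for linear systems. For walk-summable matrices, this limit is the value of the convex program (3), and reweighted min-sum attains it. We close with three open problems.

### 5.1 Choice of Parameters

The weights and initial messages in (5) require solving (3) once on the base graph, and the constant in Theorem 7 depends on $\Gamma$. It would be useful to compute nearly optimal weights by local updates.

We also do not know whether the weights (5) always succeed from zero initial messages. Lemma 8 shows that the optimal exponent can be reached from zero messages when (9) holds.

### 5.2 General Convex Minimization

Consider the convex functions with $\partial_{ii}f\ge\Gamma_{ii}$ and $|\partial_{ij}f|\le|\Gamma_{ij}|$, together with their analogues on covers. Our lower bound applies to this class because it contains the quadratics. Whether message passing attains the exponent $\theta(\Gamma)$ on the whole class remains open.

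## Appendix A. Proof of Theorem 3

We work with the block matrices of Section 4.4. For a walk $\omega=(i_0,\dots,i_m)$ in $G$, put $Z_\omega=Z_{i_0i_1}\cdots Z_{i_{m-1}i_m}$, with $Z_\omega=I$ if $m=0$.

A **polynomial** $p$ of degree at most $t$ has a coefficient $p_\omega\in\mathbb R^{n_i\times n_j}$ for each walk $\omega$ from $i$ to $j$ of length at most $t$. Its value $p(Z)$ has $(i,j)$ block $\sum_\omega p_\omega\otimes Z_\omega$. Polynomials multiply by concatenation of walks, and $\Gamma$ is a polynomial of degree one.

Fix $\varepsilon>\varepsilon_t(\Gamma)$.

**Step 1: Linear estimators suffice.** This reduction is familiar from team decision theory; compare Gattami et al. (2012). Fix a cover $\widetilde\Gamma$ and a $t$-round estimator for it with error at most some $\varepsilon'<\varepsilon$. Let $\mathcal L$ be the space of real matrices whose $(v,v')$ block vanishes when $v$ and $v'$ are at distance greater than $t$.

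Let $\Sigma\succeq0$ have trace one. Take $x\sim\mathcal N(0,\Sigma)$ and $h=\widetilde\Gamma x$. The conditional expectation of $x_v$, given the entries of $h$ within distance $t$, is linear in those entries and minimizes the mean square error. Therefore
$$
\inf_{L\in\mathcal L}\operatorname{tr}\big[(I-L\widetilde\Gamma)\Sigma(I-L\widetilde\Gamma)^T\big]\le\varepsilon'^2.
$$
The trace is convex in $L$ and linear in $\Sigma$, and $\Sigma$ ranges over a compact convex set. The minimax theorem gives $\inf_L\|I-L\widetilde\Gamma\|\le\varepsilon'$. So some $L\in\mathcal L$ satisfies $\|I-L\widetilde\Gamma\|\le\varepsilon$.

**Step 2: One polynomial works on all covers.** Take finitely many permutation connections, and let $\Pi$ be their direct sum. Let $\mathcal G$ be the finite group generated by the matrices $\Pi_{ij}$. Form the connection $\widehat\Pi$ by applying the left regular representation of $\mathcal G$ to each $\Pi_{ij}$.

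The nodes of the resulting cover are pairs $(i,g)\in V\times\mathcal G$. Two nodes $(i,g)$ and $(j,g')$ are within distance $t$ exactly when $gg'^{-1}=\Pi_\omega$ for a walk $\omega$ from $i$ to $j$ of length at most $t$.

Right multiplication by $\mathcal G$ preserves this cover. Take $L$ from Step 1 and average its conjugates under this action. The error bound is preserved, and the blocks of the average depend only on $i$, $j$ and $gg'^{-1}$. The average therefore equals $p(\widehat\Pi)$ for a polynomial $p$ of degree at most $t$.

Every finite-dimensional unitary representation of $\mathcal G$ is contained in a multiple of the regular representation. Hence
$$
\|I-(p\Gamma)(\Pi)\|\le\|I-(p\Gamma)(\widehat\Pi)\|\le\varepsilon.
$$

Thus the closed sets $\mathcal C_\Pi=\{p:\|I-(p\Gamma)(\Pi)\|\le\varepsilon\}$, indexed by permutation connections, have the finite intersection property. The polynomials of degree at most $t$ form a finite-dimensional space. So finitely many of the linear maps $p\mapsto(p\Gamma)(\Pi)$ have the same common kernel as all of them. Modulo this kernel, the intersection of the corresponding sets $\mathcal C_\Pi$ is compact. It follows that some $p$ belongs to every $\mathcal C_\Pi$.

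Put $q=1-p\Gamma$. This polynomial has degree at most $t+1$, and $\|q(\Pi)\|\le\varepsilon$ for every permutation connection $\Pi$.

**Step 3: The bound holds for unitary connections.** This step is an instance of the density of finite representations of free groups (Lubotzky and Shalom, 2004). We give a direct argument.

Let $U$ be a unitary connection of dimension $d$. Choose a sequence of row vectors $y_1,y_2,\dots$ that is equidistributed on the sphere of radius $\sqrt d$ in $\mathbb C^d$. Let $F_m$ be the $m\times d$ matrix with rows $y_k/\sqrt m$. Then $F_m^*F_m\to I$.

The empirical measures of $(y_k)_{k\le m}$ and $(y_kU_{ij})_{k\le m}$ converge to the same measure on a compact set. Their quadratic Wasserstein distance therefore tends to zero. By Birkhoff's theorem, an optimal coupling is given by a permutation. Thus there are $m\times m$ permutation matrices with
$$
\|\Pi^{(m)}_{ij}F_m-F_mU_{ij}\|\to0.
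$$
Choose these for one orientation of each edge and use their inverses for the other. The same limit then holds for both orientations.

Multiplying along walks gives
$$
\|q(\Pi^{(m)})(I\otimes F_m)-(I\otimes F_m)q(U)\|\to0.
$$
Since $F_m^*F_m\to I$, we conclude that $\|q(U)\|\le\varepsilon$.

**Step 4: Analytic continuation.** Let $\Gamma(Z)$ be singular, and put $\delta=\operatorname{dis}(Z)$. For one orientation of each edge, take the polar decomposition $Z_{ij}=U_{ij}e^{H_{ij}}$. Here $H_{ij}$ is Hermitian, and $\|H_{ij}\|\le\delta$ because $\|Z_{ij}^{\pm1}\|\le e^\delta$. For $\zeta\in\mathbb C$, set
$$
Z_{ij}(\zeta)=U_{ij}e^{\zeta H_{ij}},\qquad Z_{ji}(\zeta)=Z_{ij}(\zeta)^{-1}.
$$
This is a matrix version of the deformation of Combes and Thomas (1973). These matrices are unitary when $\operatorname{Re}\zeta=0$, and they have norm at most $e^{\delta\operatorname{Re}\zeta}$ when $\operatorname{Re}\zeta\ge0$.

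The entire function
$$
\Phi(\zeta)=e^{-(t+1)\delta\zeta}\,q(Z(\zeta))
$$
is therefore bounded on the right half-plane. By Step 3, its norm is at most $\varepsilon$ on the imaginary axis. The Phragmén–Lindelöf principle, applied to $v^*\Phi(\zeta)v'$ for unit vectors $v$ and $v'$, gives $\|\Phi(1)\|\le\varepsilon$.

If $x\ne0$ and $\Gamma(Z)x=0$, then $q(Z)x=x$. Hence
$$
1\le\|q(Z)\|\le\varepsilon\, e^{(t+1)\delta}.
$$
Letting $\varepsilon$ decrease to $\varepsilon_t(\Gamma)$ completes the proof. ∎

## Appendix B. Proof of Theorem 11

The duality below is of the kind used in robust and distributed control (Shamma, 1994; Langbort et al., 2004). The resulting iteration resembles an optimized Schwarz method (Gander, 2006) with one node in each subdomain.

A **local vector** at $i$ is a family $\xi=(\xi_k)_{k\in\{i\}\cup\partial i}$ with $\xi_k\in\mathbb R^{n_k}$. Let $\mathcal S_i$ be the space of local vectors satisfying $\sum_k\Gamma_{ik}\xi_k=0$. Its dimension is $\sum_{j\in\partial i}n_j$. Write $\xi|_{ij}\in\mathbb R^{n_i+n_j}$ for the restriction to the endpoints of the edge $ij$, listed in an order that is fixed for that edge.

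For $\beta>0$, we seek matrices $K_{i\to j}\succeq0$ such that
$$
\sum_{j\in\partial i}(\xi|_{ij})^T\big(K_{j\to i}-e^{2\beta}K_{i\to j}\big)(\xi|_{ij})>0\quad\text{for all }i\text{ and all }0\ne\xi\in\mathcal S_i.\tag{10}
$$

**Step 1: If $\beta<\theta^*$, then (10) is feasible.** Consider families of matrices $X_i\succeq0$ with range in $\mathcal S_i$ and $\sum_i\operatorname{tr}X_i=1$. Let $X_{ij}$ be the principal submatrix of $X_i$ on the edge $ij$. The tuples
$$
\big(X_{ij}-e^{2\beta}X_{ji}\big)_{(i,j)}
$$
form a compact convex set. We claim that this set is disjoint from the cone of tuples of negative semidefinite matrices.

Suppose otherwise. Write $X_i=\Xi_i\Xi_i^T$, where all the $\Xi_i$ have the same number $d$ of columns. These columns lie in $\mathcal S_i$. Let $Y_{ij}$ consist of the rows of $\Xi_i$ belonging to the edge $ij$. Then, for every vector $v$,
$$
e^{-\beta}\|Y_{ji}^Tv\|\le\|Y_{ij}^Tv\|\le e^\beta\|Y_{ji}^Tv\|.
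$$
So $Y_{ji}^Tv\mapsto Y_{ij}^Tv$ is a well-defined bijection between two subspaces of $\mathbb R^d$. For one orientation of each edge, extend it by an isometry between their orthogonal complements to obtain $Z_{ij}$, and put $Z_{ji}=Z_{ij}^{-1}$. Then $\operatorname{dis}(Z)\le\beta$ and $Y_{ij}=Y_{ji}Z_{ij}^T$.

Let $x_i$ be the block of rows of $\Xi_i$ indexed by $i$. The block indexed by $j\in\partial i$ equals $x_jZ_{ij}^T$. Thus the $x_i$ are not all zero, and
$$
\Gamma_{ii}x_i+\sum_{j\in\partial i}\Gamma_{ij}x_jZ_{ij}^T=0\quad\text{for all }i.
$$
This says that $\Gamma(Z)$ is singular, which contradicts $\beta<\theta^*$.

Strict separation now gives matrices $K_{j\to i}\succeq0$ such that
$$
\sum_{(i,j)}\operatorname{tr}\big[K_{j\to i}(X_{ij}-e^{2\beta}X_{ji})\big]>0
$$
for every family $X$ as above. Taking $X_i=\xi\xi^T/\|\xi\|^2$ at one node and zero elsewhere gives (10).

**Step 2: A solution of (10) gives an algorithm.** Two positive semidefinite forms can be diagonalized in a common basis. Do this for $K_{i\to j}$ and $K_{j\to i}$, and subtract their entrywise minimum from both. Since $e^{2\beta}>1$, this preserves (10). We may therefore assume that
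$$
\operatorname{rank}K_{i\to j}+\operatorname{rank}K_{j\to i}\le n_i+n_j.
$$

Write $K_{i\to j}=T_{i\to j}^TT_{i\to j}$, with $T_{i\to j}$ of full row rank. By (10), the map
$$
\xi\mapsto\big(T_{j\to i}\,\xi|_{ij}\big)_{j\in\partial i}
$$
is injective on $\mathcal S_i$. Hence $\sum_{j\in\partial i}\operatorname{rank}K_{j\to i}\ge\sum_{j\in\partial i}n_j$. Summing over $i$ and comparing with the rank bound forces equality at every node. Each of these maps is therefore a bijection.

Start with $b^0=0$. At time $t$, node $i$ finds the unique local vector $\xi$ with
$$
\sum_k\Gamma_{ik}\xi_k=h_i,\qquad T_{j\to i}\,\xi|_{ij}=b^t_{j\to i}\quad(j\in\partial i).
$$
It outputs $x_i^t=\xi_i$ and sends $b^{t+1}_{i\to j}=T_{i\to j}\,\xi|_{ij}$. The two messages on an edge have total length $n_i+n_j$, and the same rule runs on any cover.

Suppose that $h=\widetilde\Gamma x^*$ on a cover, and put $b^*_{i\to j}=T_{i\to j}\,x^*|_{ij}$. The difference between $\xi$ and the restriction of $x^*$ lies in $\mathcal S_i$. Applying (10) to this difference and summing over all nodes gives
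$$
\|b^{t+1}-b^*\|\le e^{-\beta}\|b^t-b^*\|.
$$
The maps $x^*\mapsto b^*$ and $b^t-b^*\mapsto x^t-x^*$ are local and linear, with norms bounded independently of the cover. This proves the stated error bound.

**Step 3: Conclusion.** Steps 1 and 2 give $\limsup_t\varepsilon_t^{1/t}\le e^{-\theta^*}$ when $\theta^*>0$. When $\theta^*=0$, the same bound follows from the estimator $\hat x=0$. Theorem 3 gives the matching lower bound.

Finally, if (10) is feasible at $\beta$, then it is feasible at a slightly larger value, because its inequalities are strict. Step 2 and Theorem 3 then give $\beta<\theta^*$. ∎
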